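\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\step}[1]{\underline{step #1}.}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Global well-posedness for the 2D incompressible heat conducting Navier--Stokes equations with power-law coefficients, large data and arbitrary vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} We study non-homogeneous incompressible heat conducting flow in a bounded planar domain, with viscosity $\theta^\alpha$ and heat conductivity $\theta^\beta$. Dong and Li obtained global strong solutions when $\alpha$ and the measure of the initial vacuum region are both small in terms of the data. We remove the condition on the vacuum, and show that in the range $2\alpha\le\beta+1$ only the product $\alpha\beta$ has to be small. In particular, for constant conductivity and every $\alpha\in[0,\frac12]$ there is a unique global strong solution with no smallness assumption of any kind. Velocity and temperature converge exponentially to equilibrium. In the whole range $2\alpha\le\beta+1$ we also prove local well-posedness with arbitrary vacuum and a blow-up criterion.}

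\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain with outer normal $\mathbf n$. The density $\rho$, velocity $u$, temperature $\theta$ and pressure $P$ of a heat conducting incompressible fluid with unit specific heat satisfy (see \cite{Lions})
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t+\dive(\rho u)=0,\\
(\rho u)_t+\dive(\rho u\otimes u)+\nabla P=\dive(2\mu D(u)),\\
(\rho\theta)_t+\dive(\rho u\theta)-\dive(\kappa\nabla\theta)=2\mu|D(u)|^2,\\
\dive u=0,
\end{array}\right.
\end{equation}
where $D(u)=\frac12(\nabla u+(\nabla u)^T)$. We prescribe
\begin{gather}
(\rho,u,\theta)(\cdot,0)=(\rho_0,u_0,\theta_0)\quad\text{in }\Omega,\\
u=0,\quad \partial_{\mathbf n}\theta=0\quad\text{on }\partial\Omega,
\end{gather}
and take the viscosity and the heat conductivity to be
\begin{equation}\label{law}
\mu=\theta^\alpha,\qquad\kappa=\theta^\beta,\qquad\alpha,\beta\ge0.
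\end{equation}
Such laws come from the Chapman--Enskog expansion \cite{CC}, which gives the exponent $\frac12$ for hard spheres and $1$ for Maxwellian molecules.

A variable viscosity is a serious obstacle even without the temperature equation. For $\mu=\mu(\rho)$, the planar large-data regularity results of Desjardins \cite{De} and Huang and Wang \cite{HW} assume that $\mu(\rho_0)$ is nearly constant. So do the recent results of Fan, L\"u and Wang \cite{FLW} and Peng and Wang \cite{PW}.

For heat conducting flow with constant coefficients, Zhong \cite{Zh} constructed large planar strong solutions with vacuum. For temperature-dependent coefficients bounded above and below, Feireisl and M\'alek \cite{FM} constructed weak solutions. In the periodic case with constant density, and under structural restrictions on the temperature dependence of the stress, Bul\'\i\v cek, Kaplick\'y and M\'alek \cite{BKM} proved $L^2$ maximal regularity for the system without convection, and Bul\'\i\v cek, M\'alek and Shilkin \cite{BMS} obtained classical planar solutions for a class of generalized Newtonian fluids. Cho and Kim \cite{CK} proved local well-posedness with vacuum for coefficients depending on $(\rho,\rho\theta)$. Guo and Li \cite{GL} treated \eqref{law} in three dimensions for small data without vacuum.

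The work closest to ours is that of Dong and Li \cite{DL}. Their theorem gives a global strong solution of \eqref{sys}--\eqref{law} for large data, provided that
\begin{equation}\label{DLcond}
\alpha\le\epsilon_0\qquad\text{and}\qquad|\{\rho_0\le c_0\}|\le\exp(-c_0^{-2}),
\end{equation}
where $\epsilon_0$ and $c_0$ are small constants depending on the data. Recent large-data results for compressible flow also restrict the influence of the temperature on the viscosity. They assume that $\alpha$ is small in terms of the data \cite{WZ}, that the temperature is high \cite{LLS}, or that the viscosity does not depend on $\theta$ \cite{LS}.

Our aim is to drop the second condition in \eqref{DLcond} and to weaken the first so that it disappears when $\beta=0$.

We write $\int f=\int_\Omega f\,dx$, $\n f_p=\n f_{L^p(\Omega)}$, $f_+=\max\{f,0\}$ and $\dot f=f_t+u\cdot\nabla f$. We also set
\[
H^1_{0,\sigma}=\{u\in H_0^1:\dive u=0\},\qquad H^2_{\mathbf n}=\{f\in H^2:\partial_{\mathbf n}f=0\text{ on }\partial\Omega\}.
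\]
The solution class is that of \cite{DL}.

\begin{definition}
(\emph{Strong Solution}) Fix $q\in(2,\infty)$. A strong solution on $[0,T]$ is a quadruple $(\rho,u,\theta,P)$ with $\rho\ge0$, $\min\theta>0$ and $\int P=0$ that satisfies \eqref{sys}--\eqref{law} almost everywhere and
\[
\left\{\begin{array}{l}
\rho\in C([0,T];W^{1,q}),\quad\rho_t\in C([0,T];L^q),\quad P\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
u\in C([0,T];H^1_{0,\sigma}\cap H^2),\quad\theta\in C([0,T];H^2_{\mathbf n}),\quad (u,\theta)\in L^2(0,T;H^3),\\
(u_t,\theta_t)\in L^2(0,T;H^1),\quad(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2).
\end{array}\right.
\]
It is global if this holds for every $T>0$.
\end{definition}

We assume that, for some constant $\underline\theta>0$,
\begin{equation}\label{data}
0\le\rho_0\in W^{1,q},\quad\rho_0\not\equiv0,\quad u_0\in H^1_{0,\sigma}\cap H^2,\quad\underline\theta\le\theta_0\in H^2_{\mathbf n},
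\end{equation}
and that, for some $P_0\in H^1$ and $g_1,g_2\in L^2$,
\begin{equation}\label{comp}
\begin{aligned}
-\dive(2\theta_0^\alpha D(u_0))+\nabla P_0&=\sqrt{\rho_0}\,g_1,\\
-\dive(\theta_0^\beta\nabla\theta_0)-2\theta_0^\alpha|D(u_0)|^2&=\sqrt{\rho_0}\,g_2.
\end{aligned}
\end{equation}
Put
\[
\tilde\rho=\n{\rho_0}_\infty,\qquad E_0=\int\rho_0\big(\theta_0+\tfrac12|u_0|^2\big),\qquad\theta_\infty=E_0/\n{\rho_0}_1,
\]
and let $N_0$ be any number such that
\begin{equation}\label{size}
\beta+\tilde\rho+\n{\rho_0}_1^{-1}+\underline\theta^{-1}+\n{(u_0,\theta_0)}_{H^2}+\n{(g_1,g_2)}_2\le N_0.
\end{equation}
Let $\lambda_1$ be the first eigenvalue of the Stokes operator and $\nu_1$ the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$. Our main result is the following.

\begin{theorem}\label{T1}
Assume \eqref{data}--\eqref{size}. There is $\epsilon_0>0$, depending only on $\Omega$ and $N_0$, such that if
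\begin{equation}\label{cond}
2\alpha\le\beta+1\qquad\text{and}\qquad\alpha\beta\le\epsilon_0,
\end{equation}
then \eqref{sys}--\eqref{law} has a unique global strong solution. Moreover, for any
\begin{equation}\label{rates}
0<\sigma_1<\frac{2\lambda_1\theta_\infty^\alpha}{\tilde\rho},\qquad
0<\sigma_2<\frac2{\tilde\rho}\min\{\nu_1\theta_\infty^\beta,\,2\lambda_1\theta_\infty^\alpha\},
\end{equation}
there is a constant $C_0$ such that, for all $t\ge0$,
\begin{align}
\n u_{H^2}^2+\n P_{H^1}^2+\n{\sqrt\rho u_t}_2^2&\le C_0e^{-\sigma_1t},\label{dec1}\\
\n{\theta-\theta_\infty}_{H^2}^2+\n{\sqrt\rho\theta_t}_2^2&\le C_0e^{-\sigma_2t}.\label{dec2}
\end{align}
\end{theorem}

Without the second condition in \eqref{cond}, a singularity can form only through rapid heating of the fluid.

\begin{theorem}\label{T2}
Assume \eqref{data}--\eqref{size} and $2\alpha\le\beta+1$. Then \eqref{sys}--\eqref{law} has a unique strong solution on a maximal interval $[0,T^*)$, where $T^*>T_0(\Omega,N_0)>0$. If $T^*<\infty$, then
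\[
\int_0^{T^*}\!\!\int\rho\,\theta^{-2}(\dot\theta)_+^3\,dt=\infty.
\]
\end{theorem}

\begin{remark}
For $\beta=0$, condition \eqref{cond} reads $0\le\alpha\le\frac12$ and does not involve the data. This includes the hard-sphere viscosity $\mu=\sqrt\theta$, whose oscillation may be arbitrarily large. For fixed $\beta>0$, condition \eqref{cond} holds for all small $\alpha$, so we recover the existence theorem of \cite{DL} without its vacuum condition. It also holds for all $\alpha\le\frac12$ when $\beta$ is small.
\end{remark}

\begin{remark}
Every density in \eqref{data} is allowed. For example, \eqref{comp} holds for all $\alpha,\beta$ if $u_0$ and $\theta_0-\underline\theta$ are smooth and compactly supported in $\{\rho_0>0\}$. The local theory for vacuum in Theorem \ref{T2} is not covered by \cite{CK}, since coefficients depending on $(\rho,\rho\theta)$ are constant on the vacuum set.
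\end{remark}

\begin{remark}
We have $\theta_\infty\ge\underline\theta$ and $\lambda_1\ge\pi^2/(\operatorname{diam}\Omega)^2$. The same lower bound for $\nu_1$ is used in \cite{DL}, and it holds for convex $\Omega$. With these bounds, the thresholds in \eqref{rates} are at least twice the rates of \cite{DL}.
\end{remark}

\begin{remark}
When both exponents are positive, \eqref{cond} still depends on the data. For the Chapman--Enskog exponents $\alpha=\beta\in[\frac12,1]$ we obtain Theorem \ref{T2}, but we do not prove global existence for large data.
\end{remark}

Let us describe the proof. In \cite{DL} the smallness of $\alpha$ makes $\mu_t$ and $\nabla\mu$ perturbative. We control them by two other means.

First, we combine the estimates for $\int\rho|\dot u|^2$ and $\int\rho\dot\theta^2/\theta$. With a suitable relative weight, the term containing $\dot\mu$ in the first cancels a term coming from the viscous heating in the second. The rest of the heating has a good sign when $2\alpha\le\beta+1$. Apart from convective terms, only a cubic term with coefficient $\alpha\beta$ remains.

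Second, $\Phi=\theta^{(\beta+1)/2}$ is positive and superharmonic up to an error bounded by $\int\rho\dot\theta^2/\theta$. Since the planar Green function is logarithmic, the heating cannot concentrate on small discs. This gives an elliptic estimate for the coupled system that is linear in the material derivatives and requires no upper bound for $\theta$ (Lemma \ref{ell}). With it, the convective terms lead only to logarithmic Gr\"onwall inequalities.

Several ingredients are borrowed. Using the sign of the heating to offset the temperature dependence of $\mu$ is in the spirit of \cite{BKM,BMS}. Material derivative estimates go back to Hoff \cite{Ho}; for the pressure correction in the incompressible case see L\"u, Shi and Zhong \cite{LSZ}. The vacuum is handled by a logarithmic inequality of the type introduced in \cite{De}, and the $H^1$ estimate of the temperature follows \cite{DL}. Lemma \ref{hed} uses Hedberg's pointwise method \cite{He}, and the uniqueness proof uses an identity of Brezis and Oswald \cite{BO}.

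Section \ref{S2} contains the auxiliary inequalities, Section \ref{S3} the a priori estimates, and Section \ref{S4} the proofs of the theorems.

\section{Preliminaries}\label{S2}

We use the inequality $\n f_4^2\le C\n f_2\n f_{H^1}$ and the $H^k$ estimates for the Neumann Laplacian without comment.

\begin{lemma}\label{ineq}
Let $0\le\rho\le N$, $\int\rho\ge N^{-1}$, $f\in H^1$, $h\in L^4$ and $4\le p<\infty$. Then
\begin{gather}
\n f_{H^1}\le C(\Omega,N)\big(\n{\sqrt\rho f}_2+\n{\nabla f}_2\big),\label{poin}\\
\n{fh}_2\le C(\Omega)\sqrt p\,\n f_{H^1}\n h_2^{1-4/p}\n h_4^{4/p}.\label{log}
\end{gather}
\end{lemma}

The first inequality follows from \cite[Lemma 2.3]{DL}. The second follows from H\"older's inequality and the planar embedding $\n f_p\le C\sqrt p\n f_{H^1}$.

The next lemma is a standard chain rule. It justifies our energy identities in the presence of vacuum.

\begin{lemma}\label{chain}
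Let $\mathcal V$ be $H^1$ or $H^1_{0,\sigma}$. Let $0\le a\in C(\overline\Omega\times[0,T])$ with $a_t\in L^\infty(0,T;L^2)$. If $y\in L^2(0,T;\mathcal V)$ and $(ay)_t\in L^2(0,T;\mathcal V')$, then $\sqrt a\,y\in C([0,T];L^2)$, the function $\int a|y|^2$ is absolutely continuous, and
\[
\frac d{dt}\int a|y|^2=2\langle(ay)_t,y\rangle-\int a_t|y|^2.
\]
\end{lemma}
\begin{proof}
Reflect $a$ and $y$ evenly at $t=0$ and $t=T$, and let $y_\varepsilon$ be a mollification in time. Multiplication by $a(t)$ is a Lipschitz curve in $\mathcal L(\mathcal V,\mathcal V')$. Hence $(ay_\varepsilon)_t\to(ay)_t$ in $L^2(0,T;\mathcal V')$ by Friedrichs' commutator lemma. The formula holds for $y_\varepsilon$ and for $y_\varepsilon-y_{\varepsilon'}$. The latter case shows that $\sqrt a\,y_\varepsilon$ is Cauchy in $C([0,T];L^2)$, and we pass to the limit.
\end{proof}

We turn to the Stokes problem
\begin{equation}\label{stokes}
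-\dive(2\mu D(u))+\nabla P=f,\qquad u\in H^1_{0,\sigma},\qquad\int P=0.
\end{equation}

\begin{lemma}[{\cite{HW}, \cite[Lemma 2.5]{DL}}]\label{st}
If $\Lambda^{-1}\le\mu\le\Lambda$ and $\n{\nabla\mu}_4\le\Lambda$, then $\n u_{H^2}+\n P_{H^1}\le C\n f_2$. If in addition $\n\mu_{H^2}\le\Lambda$, then
\[
\n u_{W^{2,4}}\le C\n f_4,\qquad\n u_{H^3}+\n P_{H^2}\le C\n f_{H^1}.
\]
Here $C=C(\Omega,\Lambda)$.
\end{lemma}

We need a version whose constant does not depend on $\mu$. Write $\Omega_r(x)=\Omega\cap B_r(x)$, and let $\M f$ be the Hardy--Littlewood maximal function of the zero extension of $f$. Fix a small $r_0=r_0(\Omega)\le1$. For $r\le r_0$ we have $|\Omega_r(x)|\ge C^{-1}r^2$, and the Poincar\'e and Morrey inequalities give, for almost every $x\in\Omega$,
\begin{gather}
|f(x)|\le Cr^{-2}\int_{\Omega_r(x)}|f|+Cr\,\M(|\nabla f|)(x),\label{pt1}\\
\sup_{y\in\Omega_{2r}(x)}|f(y)-f(x)|\le Cr\,\big(\M(|\nabla f|^3)(x)\big)^{1/3}.\label{pt2}
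\end{gather}

\begin{lemma}\label{wst}
Let $\Phi\in H^2$ be positive on $\overline\Omega$, and let $\mu=\Phi^s$ with $0\le s\le1$. Let $(u,P)\in H^2\times H^1$ solve \eqref{stokes}, and put $D=D(u)$ and $W_0=(|\nabla\Phi|^2+\mu|D|^2)/\Phi$. Then
\[
\n{\sqrt\mu\,\nabla^2u}_2+\n{\sqrt\mu\,D}_{H^1}\le C(\Omega)\big(\n{f/\sqrt\mu}_2+\n{\sqrt\mu\,D}_2+\n{W_0}_2\big).
\]
\end{lemma}
\begin{proof}
Since $|D||\nabla\mu|/\sqrt\mu\le W_0$, it suffices to bound the first term.

\step1 If $u\in H^1_{0,\sigma}\cap H^2$ and $-\Delta u+\nabla\pi=F$, then for $x\in\Omega$ and $r\le r_0$,
\begin{equation}\label{loc}
\int_{\Omega_{r/16}(x)}|\nabla^2u|^2\le C\int_{\Omega_{r/2}(x)}\big(|F|^2+r^{-2}|D|^2\big).
\end{equation}
To see this, let $B=B_{r/8}(x)$ if that disc lies in $\Omega$. Otherwise let $B=B_{3r/8}(x_0)$, where $x_0\in\partial\Omega$ and $|x-x_0|<r/8$. The rescaled interior and boundary estimates for the Stokes system \cite[Sections IV.4--IV.5]{Ga} bound the left side of \eqref{loc} by
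\[
C\int_{B\cap\Omega}\big(|F|^2+r^{-2}|\nabla u|^2+r^{-4}|u|^2\big).
\]
Here the pressure has been eliminated by $\inf_c\n{\pi-c}_{L^2}\le C\n{\nabla\pi}_{H^{-1}}$ on $B\cap\Omega$. In the interior case we subtract a rigid motion from $u$ and apply Korn's inequality on $B$. In the boundary case the zero extension of $u$ vanishes on a disc in $B$ of radius comparable to $r$, so Korn's inequality on $B$ holds without subtracting a rigid motion. This proves \eqref{loc}.

\step2 For $\eta\in(0,1)$ define
\[
r(x)=\sup\{r\le r_0:\ \operatorname{osc}_{\Omega_r(x)}\log\Phi\le\eta\}.
\]
This function is positive and $1$-Lipschitz. If $|x-y|<r(x)/2$, then $r(y)$ is comparable to $r(x)$. If $|x-y|<r(y)/17$, then $|x-y|<r(x)/16$. By Fubini's theorem, for $h\ge0$ and $\lambda\in\{\frac1{16},\frac12\}$,
\begin{equation}\label{fub}
C^{-1}\int h\le\int_\Omega r(x)^{-2}\int_{\Omega_{\lambda r(x)}(x)}h(y)\,dy\,dx\le C\int h.
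\end{equation}
On $\Omega_{r(x)}(x)$ the function $\mu$ is comparable to $\mu(x)$, and $|\mu-\mu(x)|\le C\eta\mu(x)$. Apply \eqref{loc} with $r=r(x)$ and
\[
\mu(x)F=f+(\mu-\mu(x))\Delta u+2D\nabla\mu.
\]
Multiply by $\mu(x)r(x)^{-2}$, integrate in $x$ and use \eqref{fub}. This gives
\[
\int\mu|\nabla^2u|^2\le C\eta^2\int\mu|\nabla^2u|^2+C\int\Big(\frac{|f|^2}\mu+W_0^2+\frac{\mu|D|^2}{r^2}\Big),
\]
with $C$ independent of $\eta$. Fix $\eta=\eta(\Omega)$ so that $C\eta^2\le\frac12$.

\step3 If $r(x)<r_0$, there is $y\in\Omega_{2r(x)}(x)$ with $|\log\Phi(y)-\log\Phi(x)|>\eta/2$. Then $|\sqrt{\Phi(y)}-\sqrt{\Phi(x)}|\ge C^{-1}\sqrt{\Phi(x)}$. Since $|\nabla\sqrt\Phi|^2\le W_0$, inequality \eqref{pt2} yields $\Phi/r^2\le C(\M(W_0^{3/2}))^{2/3}$ at $x$. As $\M$ is bounded on $L^{4/3}$,
\[
\int\frac{\mu|D|^2}{r^2}\le r_0^{-2}\int\mu|D|^2+C\int W_0\big(\M(W_0^{3/2})\big)^{2/3}\le C\n{\sqrt\mu D}_2^2+C\n{W_0}_2^2.\qedhere
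\]
\end{proof}

The small constant in the following lemma comes from the logarithmic growth of the planar Green function.

\begin{lemma}\label{hed}
Let $\Phi\in H^2_{\mathbf n}$ be positive on $\overline\Omega$. Suppose that
\[
-\Delta\Phi=W+g,\qquad W=|V|^2/\Phi,
\]
where $V\in H^1$ is vector valued and $g\in L^2$. Then for every $\varepsilon>0$,
\[
\n W_2\le\varepsilon\n{\nabla V}_2+C(\Omega,\varepsilon)\big(\n g_2+\n\Phi_2\big).
\]
\end{lemma}
\begin{proof}
For $0<t\le1$, the Neumann heat kernel of $\Omega$ is positive and at most $Ct^{-1}e^{-|x-y|^2/(Ct)}$, and it is at least $(Ct)^{-1}$ when $|x-y|^2\le t$; see \cite[Chapter 3]{GS}. By the upper bound,
\[
e^{t\Delta}\Phi+\int_0^te^{\tau\Delta}W\,d\tau=\Phi-\int_0^te^{\tau\Delta}g\,d\tau\le\Phi+Ct\,\M g.
\]
Both terms on the left are nonnegative. Let $L\ge e$ and $r\le r_1:=r_0L^{-1/2}$. Take first $t=r^2$. Then take $t=Lr^2$ and keep only $\tau\in(r^2,Lr^2)$. The lower bound gives
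\[
r^{-2}\int_{\Omega_r(x)}\Phi+\log L\int_{\Omega_r(x)}W\le C\big(\Phi(x)+Lr^2\M g(x)\big).
\]
Put $\delta=(\log L)^{-1/2}$ and $b=\M(|\nabla V|)+L\M g$. Since $|V|=\sqrt{\Phi W}$, the Cauchy--Schwarz inequality and \eqref{pt1} imply
\[
|V(x)|\le C\delta r^{-1}\Phi(x)+Crb(x),\qquad0<r\le r_1.
\]
Choosing $r=\min\{r_1,(\delta\Phi(x)/b(x))^{1/2}\}$, we get $W\le C\delta b+Cr_1^{-2}\Phi$ almost everywhere, with $C$ independent of $L$. Now take $L^2$ norms and choose $L$ large.
\end{proof}

\section{A Priori Estimates}\label{S3}

In this section $2\alpha\le\beta+1$, and $(\rho,u,\theta,P)$ is a strong solution on $[0,T]$ whose data satisfy \eqref{data}. Set
\begin{gather*}
m=\beta+1,\quad s=2\alpha/m\in[0,1],\quad K=\theta^m/m,\quad\Phi=\theta^{m/2},\\
G=\nabla u=(\partial_ju_i)_{ij},\quad D=D(u),\quad S=2\mu D,\quad Q=2\mu|D|^2,\\
w=u\cdot\nabla u,\quad v=\dot u=u_t+w,\quad z=\dot\theta/\theta.
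\end{gather*}
Then $\mu=\Phi^s$, and the equations read
\begin{equation}\label{eqs}
\dot\rho=0,\qquad\rho v=\dive S-\nabla P,\qquad\rho\theta z=\Delta K+Q.
\end{equation}
Since $K=\Phi^2/m$, the last one is equivalent to
\begin{equation}\label{Phi}
\rho\theta^{-\beta}\dot\Phi-\Delta\Phi=W:=\frac{|\nabla\Phi|^2+m\mu|D|^2}{\Phi}.
\end{equation}
We shall estimate the quantities
\begin{gather*}
X=\int Q,\qquad X_0=\n{\nabla u}_2^2=2\n D_2^2,\qquad U=\n{\sqrt\mu\nabla^2u}_2^2+\n{\sqrt\mu D}_{H^1}^2,\\
Y_1=\int\rho|v|^2,\quad Y_2=\int\rho\theta z^2,\quad Z_1=\int\mu|\dot D|^2,\quad Z_2=\int\Phi^2|\nabla z|^2,\quad J=\int\rho\theta z_+^3.
\end{gather*}

For a strong solution, $v\in L^2(0,T;H_0^1)$, $z\in L^2(0,T;H^1)$ and $J\in L^1(0,T)$. Moreover $S_t$, $w_t$, $(\rho w)_t$ and $\nabla K_t$ lie in $L^2(0,T;L^2)$, and $Q_t\in L^2(0,T;L^{4/3})$. By \eqref{eqs}, Lemma \ref{chain} therefore applies to $(a,y)=(\rho,u_t)$ and to $(a,y)=(\rho\theta,z)$. In particular $Y_1$ and $Y_2$ are continuous on $[0,T]$. Fix $N$ with
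\begin{equation}\label{N}
\beta+\tilde\rho+\n{\rho_0}_1^{-1}+\underline\theta^{-1}+\n{(u_0,\theta_0)}_{H^2}+Y_1(0)+Y_2(0)\le N.
\end{equation}

\subsection{Bootstrap Argument}

The following proposition is the core of the paper.

\begin{proposition}\label{P}
For every $A\ge1$ there is $M=M(\Omega,N,A)$ such that, if
\begin{equation}\label{boot}
\alpha\beta\int_0^TJ\,dt\le A,
\end{equation}
then
\begin{gather}
\sup_{[0,T]}\big(Y_1+Y_2+\n{(u,\theta)}_{H^2}^2\big)+\int_0^T\n{(v,z)}_{H^1}^2\,dt\le M,\label{main}\\
\int_0^TJ\,dt\le M\min\{1,T^{1/4}\}.\label{Jb}
\end{gather}
\end{proposition}

The proof occupies Lemmas \ref{basic}--\ref{temp}. In this subsection $C$ depends only on $\Omega$, $N$ and $A$ unless we say otherwise.

\begin{lemma}\label{basic}
We have $0\le\rho\le\tilde\rho$, $\theta\ge\underline\theta$, $\int\rho=\int\rho_0$ and $\int\rho(\theta+\frac12|u|^2)=E_0$. Furthermore,
\begin{gather}
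\int_0^T(X+X^{1/2})\,dt\le C,\qquad X_0\le CX\le CY_1^{1/2},\label{b1}\\
\n\Phi_2^2\le C(1+Y_2^{1/2}),\qquad\n K_{H^1}\le C(1+\n{\nabla K}_2),\label{b2}\\
\int_0^t\n{\nabla\Phi}_2^2\,d\tau\le C\log\big(e+\sup_{[0,t]}\n\Phi_\infty\big).\label{b3}
\end{gather}
\end{lemma}
\begin{proof}
The statements about $\rho$ follow from the transport equation. Testing the temperature equation with $(\underline\theta-\theta)_+$ and using \eqref{poin} gives $\theta\ge\underline\theta$. Hence $\mu,\kappa,\Phi\ge C^{-1}$. From \eqref{eqs},
\begin{equation}\label{en}
X=-\int\rho v\cdot u=-\frac12\frac d{dt}\int\rho|u|^2,\qquad X=\int\rho\theta z=\frac d{dt}\int\rho\theta.
\end{equation}
This gives conservation of energy and $X\le CY_1^{1/2}$. As $\int\rho|u|^2\le CX$, it also gives $\int_0^Te^{t/C}X\,dt\le C$. So \eqref{b1} holds.

The set $\{\theta\le2\theta_\infty\}$ carries at least half of the mass, so its measure is at least $C^{-1}$. The mean value $\overline K$ therefore satisfies $\overline K\le C+C\n{K-\overline K}_2$. By duality with $H^2\subset L^\infty$ and by \eqref{en},
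\[
\n{K-\overline K}_2\le C\n{\Delta K}_1\le C\n{\rho\theta z}_1\le CY_2^{1/2}.
\]
Together with Poincar\'e's inequality, this proves \eqref{b2}.

Finally, test the temperature equation with $\log(\theta/\underline\theta)$. With $H(\theta)=\int_{\underline\theta}^\theta\log(\xi/\underline\theta)\,d\xi\ge0$ we get
\[
\frac d{dt}\int\rho H(\theta)+\frac4{m^2}\n{\nabla\Phi}_2^2=\int Q\log(\theta/\underline\theta),
\]
and \eqref{b3} follows from \eqref{b1}.
\end{proof}

The lower bound for $\theta$ and \eqref{poin} also give
\begin{equation}\label{GN}
\n u_{H^2}^2\le CU,\quad\n Q_2+\n G_4^2+\n u_\infty^2\le C(XU)^{1/2},\quad\n z_{H^1}^2\le C(Y_2+Z_2).
\end{equation}

\begin{lemma}\label{ell}
We have $\n W_2^2+\n\Phi_{H^2}^2+U\le C(1+Y_1+Y_2)$.
\end{lemma}
\begin{proof}
By \eqref{Phi}, Lemma \ref{hed} applies with $V=(\nabla\Phi,\sqrt{m\mu}D)$ and $g=-\frac m2\rho\theta z/\Phi$. Note that $\n g_2^2\le CY_2$. The Neumann estimate for $\Phi$, Lemma \ref{wst} with $f=-\rho v$, and Lemma \ref{basic} give
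\[
\n{\nabla V}_2^2\le C\big(\n\Phi_{H^2}^2+U\big)\le C\n W_2^2+C(1+Y_1+Y_2).
\]
Insert this in Lemma \ref{hed} and take $\varepsilon$ small.
\end{proof}

Next we derive the two identities whose coupling terms cancel.

\begin{lemma}\label{iden}
Let $\Pi=\int\rho v\cdot w-\int|D|^2u\cdot\nabla\mu$. Then $\n v_{H^1}^2\le CZ_1$, and
\begin{align}
&\frac d{dt}\Big(\frac12Y_1-\Pi\Big)+2Z_1=-\alpha\int zS:\dot D+R_1,\label{I1}\\
&\frac12Y_2'+Z_2+\Big(\frac m2-\alpha\Big)\int Qz^2=2\int zS:\dot D+\frac\beta2\int\rho\theta z^3+R_2,\label{I2}
\end{align}
where
\begin{align}
|R_1|&\le C(XUZ_1)^{1/2}+CXU+C(Y_1+U)^{1/2}\n{\sqrt Q\,v}_2,\label{R1}\\
|R_2|&\le\tfrac14Z_2+C(XU)^{1/2}\n{\nabla\Phi}_4^2.\label{R2}
\end{align}
\end{lemma}
\begin{proof}
\step1 Let $d=\tr G^2=\dive w=\dive v$. Since $G$ is a trace-free $2\times2$ matrix, $G^2=\frac d2I$. From $\dot G=\nabla v-G^2$ we get
\begin{equation}\label{alg}
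\dot D=D(v)-\tfrac d2I,\qquad\dot d=2\tr(G\nabla v)=2\dive(Gv).
\end{equation}
As $v\in H_0^1$, integration by parts gives $2\n{\dot D}_2^2=\n{\nabla v}_2^2$. This proves the first claim. Also $S:G^2=0$, so
\[
\int S:\nabla w=\int\mu\,u\cdot\nabla|D|^2=-\int|D|^2u\cdot\nabla\mu.
\]
Consequently
\begin{equation}\label{Pi}
\Pi=\int\rho v\cdot w+\int S:\nabla w,\qquad\frac12Y_1-\Pi=\frac12\int\rho|u_t|^2-\frac12\int\rho|w|^2-\int S:\nabla w.
\end{equation}

\step2 Lemma \ref{chain} gives
\[
\frac12\frac d{dt}\int\rho|u_t|^2=-\int S_t:\nabla u_t-\int(\rho w)_t\cdot u_t-\frac12\int\rho_t|u_t|^2.
\]
Mollifying in time, we also have $\frac d{dt}\int S:\nabla w=\int S_t:\nabla w-\int\dive S\cdot w_t$. Hence
\begin{equation}\label{F1}
\frac d{dt}\Big(\frac12Y_1-\Pi\Big)=-\int S_t:\nabla v-\frac12\int\rho_t|v|^2+\int\nabla P\cdot w_t.
\end{equation}
Use $\rho_t=-u\cdot\nabla\rho$ and $u\cdot\nabla\dive S=\dive(u\cdot\nabla S-SG^T)$ to find
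\[
-\frac12\int\rho_t|v|^2=\int\big(u\cdot\nabla(\rho v)\big)\cdot v=-\int(u\cdot\nabla S-SG^T):\nabla v+\int\nabla P\cdot(u\cdot\nabla v).
\]
By \eqref{alg}, the two pressure terms add up to
\[
\int\nabla P\cdot(w_t+u\cdot\nabla v)=-\int P\big(\dot d+\tr(G\nabla v)\big)=3\int\nabla P\cdot Gv=3\int(\dive S-\rho v)\cdot Gv.
\]
One more integration by parts turns \eqref{F1} into
\[
\frac d{dt}\Big(\frac12Y_1-\Pi\Big)+\int\dot S:\nabla v=R_1,
\]
where
\[
R_1=\int(SG^T-3G^TS):\nabla v-3\int S:(v\cdot\nabla D)-3\int\rho v\cdot Dv.
\]
The matrix $\dot S=2\mu\dot D+\alpha zS$ is symmetric and trace-free. Thus $\dot S:\nabla v=\dot S:\dot D$, and \eqref{I1} follows.

In two dimensions $D$ anticommutes with antisymmetric matrices. So $SG^T$ and $G^TS$ are symmetric, and both have trace $Q$. By \eqref{alg},
\[
(SG^T-3G^TS):\nabla v=(SG^T-3G^TS):\dot D-Qd.
\]
The integral of this expression is at most $CZ_1^{1/2}\n{\sqrt QG}_2+C\n{\sqrt QG}_2^2$ in absolute value, and $\n{\sqrt QG}_2^2\le CXU$ by \eqref{GN}. The Cauchy--Schwarz inequality for the other two terms of $R_1$ completes the proof of \eqref{R1}.

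\step3 Let $a=\rho\theta$, so that $a_t=az-u\cdot\nabla a$. Lemma \ref{chain} gives
\[
\frac12Y_2'=-\int\nabla K_t\cdot\nabla z+\int Q_tz-\frac12\int az^3+\frac12\int(u\cdot\nabla a)z^2.
\]
The last term equals $\int z\,u\cdot\nabla(az)=\int z\,u\cdot\nabla(\Delta K+Q)$. Now $u\cdot\nabla\Delta K$ is the divergence of
\[
\nabla(u\cdot\nabla K)-2D\nabla K=(u\cdot\nabla)\nabla K-(\nabla K\cdot\nabla)u.
\]
This field vanishes on $\partial\Omega$, because there $u=0$ and $\nabla K$ is tangential. Hence
\[
\frac12Y_2'+\int\nabla\dot K\cdot\nabla z=\int\dot Qz-\frac12\int\rho\theta z^3+R_2,\qquad R_2=2\int D\nabla K\cdot\nabla z.
\]
We have $\dot Q=\alpha zQ+2S:\dot D$ and $\dot K=mKz$. By \eqref{eqs},
\[
\int\nabla\dot K\cdot\nabla z=Z_2+\frac m2\int\nabla K\cdot\nabla z^2=Z_2+\frac m2\int(Q-\rho\theta z)z^2.
\]
This proves \eqref{I2}. Finally, \eqref{R2} follows from $\nabla K=\frac2m\Phi\nabla\Phi$ and \eqref{GN}.
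\end{proof}

\begin{lemma}\label{vel}
If \eqref{boot} holds, then $\displaystyle\sup_{[0,T]}(Y_1+U)+\int_0^TZ_1\,dt\le C$.
\end{lemma}
\begin{proof}
Let $\E=e+Y_1+\frac\alpha2Y_2$. By Lemmas \ref{basic} and \ref{ell},
\begin{equation}\label{aE}
X\le C\E^{1/2},\qquad\alpha\big(\n W_2^2+\n\Phi_{H^2}^2\big)\le C\E.
\end{equation}
To get constants that are uniform as $\alpha\to0$, we first argue under one of two extra assumptions:
\[
\text{(a)}\ \ \alpha\E\le1\text{ on }[0,T];\qquad\qquad\text{(b)}\ \ \alpha\ge\alpha_0>0.
\]
In case (b) the constants may also depend on $\alpha_0$. These assumptions are removed in step 4.

\step1 We claim that in both cases
\begin{equation}\label{claim}
U\le C\E,\qquad\alpha^{1/2}\n u_\infty\le C(1+X_0)^{1/4}\E^{1/8}.
\end{equation}
In case (a) with $\alpha>0$, \eqref{aE} gives $\n\Phi_{H^2}\le C/\alpha$. Hence
\[
\mu\le(C/\alpha)^{2\alpha/m}\le C,\qquad\n{\nabla\mu}_4\le C\alpha\n\Phi_{H^2}\le C.
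\]
For $\alpha=0$ we have $\mu=1$. So Lemma \ref{st} yields $U\le CY_1$, and $\alpha\n u_\infty^2\le C\alpha\E\le C$.

In case (b), Lemma \ref{ell} gives $U+\n W_2^2\le C\E$. Let $p_1=4/(2-s)>2$. Since $2|D|^2=Q^{1-s}(Q/\Phi)^s$, H\"older's inequality gives
\[
\n D_{p_1}^2\le CX^{1-s}\n W_2^s\le C\E^{1/2}.
\]
Define $p_2$ by $\frac1{p_2}=\frac14+\frac1{2p_1}$. Then $2+C^{-1}\le p_2\le\frac83$, and the Sobolev and Korn inequalities give
\[
\n u_\infty\le C\n D_{p_2}\le C\n D_2^{1/2}\n D_{p_1}^{1/2}\le CX_0^{1/4}\E^{1/8}.
\]

\step2 We now bound $\Pi$. Apply \eqref{log} with $p=8\log\E$, so that $p\ge8$ and $\E^{1/p}\le C$. By \eqref{GN} and \eqref{claim},
\begin{equation}\label{logs}
\n w_2^2\le C(1+X_0)^2\log\E,\qquad\n{\sqrt Q\,v}_2^2\le C(X+X^{1/2})Z_1\log\E.
\end{equation}
Moreover $|D|^2|\nabla\mu|\le C\alpha\sqrt Q\,W$. Hence \eqref{aE} and \eqref{claim} imply
\begin{align*}
|\Pi|&\le CY_1^{1/2}\n w_2+C\alpha\n u_\infty X^{1/2}\n W_2\\
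&\le C(1+X_0)(\E\log\E)^{1/2}+C(1+X_0)^{1/4}\E^{7/8}.
\end{align*}
Use Young's inequality and the bound $b\log\E\le\varepsilon\E+b\log(b/\varepsilon)$, valid for $b,\varepsilon>0$. We obtain
\[
|\Pi|\le\tfrac14\E+C_1B,\qquad B:=(e+X_0)^2\log(e+X_0).
\]
Thus $\F=\frac12\E-\Pi+(C_1+1)B$ satisfies $\F\ge\frac14\E+B$ and $\F(0)\le C$.

\step3 Add $\frac\alpha2$ times \eqref{I2} to \eqref{I1}. The terms $\int zS:\dot D$ cancel. Since $\frac m2-\alpha\ge0$, we get
\[
\F'+2Z_1+\tfrac\alpha2Z_2\le R_1+\tfrac\alpha2R_2+(C_1+1)B'+\alpha\beta J.
\]
By \eqref{R1}, \eqref{R2}, \eqref{aE}--\eqref{logs} and $X_0'=4\int D:\dot D$,
\begin{align*}
|R_1|&\le\tfrac12Z_1+C(X+X^{1/2})\E\log\E,\\
\alpha|R_2|&\le\tfrac\alpha4Z_2+C\alpha(X\E)^{1/2}\n{\nabla\Phi}_2\n\Phi_{H^2}\le\tfrac\alpha4Z_2+C(\alpha X)^{1/2}\n{\nabla\Phi}_2\,\E,\\
(C_1+1)|B'|&\le C(e+X_0)\log(e+X_0)\,(XZ_1)^{1/2}\le\tfrac12Z_1+CXB\log B.
\end{align*}
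Therefore
\begin{equation}\label{ode}
\F'+Z_1\le C(X+X^{1/2})\F\log\F+C(\alpha X)^{1/2}\n{\nabla\Phi}_2\,\F+\alpha\beta J.
\end{equation}
Let $y(t)=\max_{[0,t]}\log\F\ge2$. For $\alpha>0$, \eqref{b3} and \eqref{aE} give
\[
\alpha\int_0^t\n{\nabla\Phi}_2^2\,d\tau\le C\alpha\log\big(e+C\alpha^{-1/2}e^{y(t)/2}\big)\le Cy(t).
\]
The resulting bound is trivial for $\alpha=0$. Divide \eqref{ode} by $\F$ and integrate. By \eqref{boot}, \eqref{b1} and the Cauchy--Schwarz inequality,
\[
y(t)\le C+C\int_0^t(X+X^{1/2})y\,d\tau+Cy(t)^{1/2}.
\]
We absorb the last term, and Gr\"onwall's inequality gives $y\le C$. Integrating \eqref{ode} then bounds $\int_0^TZ_1\,dt$, and \eqref{claim} bounds $U$.

\step4 Let $C_*=C_*(\Omega,N,A)$ be the bound for $\E$ found in case (a), enlarged so that \eqref{N} implies $\E(0)\le C_*$. Put $\alpha_0=1/(2C_*)$. Suppose that $\alpha\le\alpha_0$. On any interval $[0,T']$ where $\alpha\E\le1$, we then have $\alpha\E\le\frac12$. By continuity, (a) holds on $[0,T]$. If $\alpha>\alpha_0$, then (b) holds.
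\end{proof}

The temperature can now be estimated with no factor $\alpha$ and no condition on the vacuum set.

\begin{lemma}\label{temp}
If \eqref{boot} holds, then $\displaystyle\sup_{[0,T]}Y_2+\int_0^T(Y_2+Z_2)\,dt\le C$.
\end{lemma}
\begin{proof}
By Lemma \ref{vel} and \eqref{GN}, $\n Q_2+\n u_\infty^2\le CX^{1/2}\le C$.

\step1 As in \cite[Lemma 3.4]{DL}, we test with $K_t$ and move the time derivative onto $Q$:
\begin{gather*}
\frac12\frac d{dt}\n{\nabla K}_2^2=\int(Q-\rho\dot\theta)(\dot K-u\cdot\nabla K),\\
\frac d{dt}\int QK=\frac{m+\alpha}m\int Q\dot K+2\int KS:\dot D.
\end{gather*}
By \eqref{b2}, for a suitable $C_2$ the function
\[
\mathcal G=\frac12\n{\nabla K}_2^2-\frac m{m+\alpha}\int QK+C_2
\]
is comparable to $1+\n K_{H^1}^2$. Since $\dot\theta\dot K=\kappa\dot\theta^2$,
\[
\mathcal G'+C^{-1}\n{\sqrt\rho\,\dot\theta}_2^2\le C\n K_4\n Q_2^{1/2}Z_1^{1/2}+C\n u_\infty^2\n{\nabla K}_2^2+C\n Q_2^2\le C(X^{1/2}+Z_1)\mathcal G.
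\]
Hence $\sup_{[0,T]}\n K_{H^1}+\int_0^TY_2\,dt\le C$.

\step2 Let $h=\sqrt{\rho\theta}\,z$. Then $\n h_2^2=Y_2$ and $\n h_4\le C\n\theta_4^{1/2}\n z_8\le C\n z_{H^1}$. By \eqref{log}, for $p\ge8$,
\begin{equation}\label{Jp}
J\le\n h_2\n{zh}_2\le C\sqrt p\;Y_2^{1-2/p}\n z_{H^1}^{1+4/p}.
\end{equation}
Young's inequality bounds the right side by $\varepsilon\n z_{H^1}^2+C_\varepsilon p\,Y_2^{2+4/(p-4)}$, with $C_\varepsilon$ independent of $p$. Taking $p=8\log(e+Y_2)$ gives
\begin{equation}\label{Jlog}
J\le\varepsilon\n z_{H^1}^2+C_\varepsilon Y_2^2\log(e+Y_2).
\end{equation}
Also $|\int zS:\dot D|\le C\n z_{H^1}\n Q_2^{1/2}Z_1^{1/2}$. So \eqref{I2}, \eqref{R2} and \eqref{GN} yield
\begin{equation}\label{Y2}
Y_2'+Z_2\le CY_2+CY_2^2\log(e+Y_2)+C\n Q_2Z_1+CX^{1/2}\n{\nabla\Phi}_4^2.
\end{equation}
By Lemma \ref{ell}, the right side is at most $C(Y_2+Z_1+X^{1/2})(e+Y_2)\log(e+Y_2)$. The first factor has a bounded time integral, so $\log\log(e+Y_2)\le C$. Integrating \eqref{Y2} finishes the proof.
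\end{proof}

\noindent\textbf{Proof of Proposition \ref{P}:}
Lemmas \ref{ell}--\ref{temp} and \eqref{GN} give \eqref{main}, since $\theta=\Phi^{2/m}$ and $\Phi\ge C^{-1}$. By \eqref{Jp} with $p=8$,
\[
\int_0^TJ\,dt\le C\Big(\int_0^TY_2^3\,dt\Big)^{1/4}\Big(\int_0^T\n z_{H^1}^2\,dt\Big)^{3/4}\le C\min\{1,T^{1/4}\}.
\]
This is \eqref{Jb}.\hfill$\square$

\medskip
The remaining norms of a strong solution follow from linear theory.

\begin{lemma}\label{high}
If \eqref{main} holds, then
\[
\sup_{[0,T]}\big(\n\rho_{W^{1,q}}+\n{\rho_t}_q\big)+\int_0^T\big(\n{(u,\theta)}_{H^3}^2+\n P_{H^2}^2+\n{(u_t,\theta_t)}_{H^1}^2\big)dt\le C_T,
\]
where $C_T$ depends only on $\Omega,N,M,q,T$ and an upper bound for $\n{\nabla\rho_0}_q$.
\end{lemma}
\begin{proof}
By Lemma \ref{st}, $\n{\nabla u}_\infty\le C\n{\rho v}_4\le C\n v_{H^1}$. Hence
\[
\n{\nabla\rho}_q\le\n{\nabla\rho_0}_q\exp\Big(C\int_0^T\n{\nabla u}_\infty dt\Big)\le C_T,\qquad\n{\rho_t}_q\le C_T.
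\]
Since $q>2$, multiplication by $\rho$ is bounded on $H^1$. Lemma \ref{st} and the Neumann estimate then give
\begin{gather*}
\n u_{H^3}+\n P_{H^2}\le C_T\n v_{H^1},\\
\n K_{H^3}\le C\big(1+\n{\rho\theta z}_{H^1}+\n Q_{H^1}\big)\le C_T\big(1+\n{(v,z)}_{H^1}\big).
\end{gather*}
We conclude by writing $\theta=(mK)^{1/m}$, $u_t=v-w$ and $\theta_t=\theta z-u\cdot\nabla\theta$.
\end{proof}

\subsection{Time-Weighted Estimates}

In this subsection the constants may depend on the solution and on the decay rates, but not on $t$.

\begin{lemma}\label{decay}
A global strong solution that satisfies \eqref{main} for all $T$, with a fixed $M$, satisfies \eqref{dec1} and \eqref{dec2}.
\end{lemma}
\begin{proof}
Suppose that $\theta\ge\theta_*>0$ for $t\ge t_*$. We prove both estimates for
\[
0<\sigma_1<2\lambda_1\theta_*^\alpha/\tilde\rho,\qquad0<\sigma_2<\min\{2\nu_1\theta_*^\beta/\tilde\rho,\,2\sigma_1\}.
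\]
This suffices. Indeed, the choice $\theta_*=\underline\theta$ shows that $\theta\to\theta_\infty$ uniformly, and then $\theta_*$ may be taken arbitrarily close to $\theta_\infty$.

\step1 For $t\ge t_*$ we have $X\ge\lambda_1\theta_*^\alpha\tilde\rho^{-1}\int\rho|u|^2$. So \eqref{en} gives $\int_0^\infty e^{\sigma_1t}X\,dt\le C$. By \eqref{main} and Lemma \ref{st},
\[
X\le CX_0,\qquad X_0+U+\n P_{H^1}^2+\n{\sqrt\rho u_t}_2^2\le CY_1,\qquad|\Pi|\le C(XY_1)^{1/2}.
\]
Thus $\mathcal L=\frac12Y_1-\Pi+C_3X_0$ is comparable to $Y_1$ if $C_3$ is large. From \eqref{I1} and \eqref{R1},
\[
\mathcal L'+Z_1\le CY_1+C\n z_{H^1}^2\mathcal L.
\]
Testing the momentum equation with $u_t=v-w$ and using \eqref{Pi} gives $Y_1=\Pi-\int S:\dot D$. Hence $Y_1\le\varepsilon Z_1+C_\varepsilon X$ for every $\varepsilon>0$, and
\[
\mathcal L'+\sigma_1\mathcal L+\tfrac12Z_1\le CX+C\n z_{H^1}^2\mathcal L.
\]
Gr\"onwall's inequality yields \eqref{dec1}, together with
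\begin{equation}\label{Qdec}
\n Q_2\le Ce^{-\sigma_1t},\qquad\int_0^\infty e^{\sigma_1t}Z_1\,dt\le C.
\end{equation}

\step2 Let $\hat\theta(t)=\int\rho\theta/\int\rho$. Conservation of energy gives $|\hat\theta-\theta_\infty|\le Ce^{-\sigma_1t}$. Since $\hat\theta$ minimizes $c\mapsto\int\rho(\theta-c)^2$, we have $\int\rho(\theta-\hat\theta)^2\le\tilde\rho\nu_1^{-1}\n{\nabla\theta}_2^2$. Moreover, by \eqref{poin},
\[
\frac d{dt}\int\rho(\theta-\hat\theta)^2+2\int\kappa|\nabla\theta|^2=2\int Q(\theta-\hat\theta)\le C\n Q_2\n{\nabla\theta}_2.
\]
With \eqref{Qdec}, this implies $\int_0^\infty e^{\sigma_2t}\n{\nabla\theta}_2^2\,dt\le C$. Next,
\begin{equation}\label{th2}
\n{\theta-\hat\theta}_{H^2}^2+\n{\nabla\Phi}_4^2\le C\n{\Delta K}_2^2\le C\big(Y_2+\n Q_2^2\big).
\end{equation}
From $Y_2=\int Qz-\int\nabla K\cdot\nabla z$ and \eqref{GN} we get $Y_2\le\varepsilon Z_2+C_\varepsilon(\n{\nabla\theta}_2^2+\n Q_2^2)$. Inequality \eqref{Y2} remains valid under \eqref{main}, and it now gives
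\[
Y_2'+\sigma_2Y_2\le C\big(\n{\nabla\theta}_2^2+\n Q_2^2+\n Q_2Z_1\big).
\]
The right side is integrable against $e^{\sigma_2t}$, so $Y_2\le Ce^{-\sigma_2t}$. Estimate \eqref{dec2} follows from \eqref{th2} and $\theta_t=\theta z-u\cdot\nabla\theta$.
\end{proof}

\section{Global Well-Posedness}\label{S4}

We use the known local theory only for strictly positive density. In that case the equations for $u$ and $\theta$ are uniformly parabolic, and $\mu,\kappa$ are smooth functions of $(\rho,\rho\theta)$. The result below is due to \cite{CK,GL}. Those papers are written in three dimensions, and their argument applies equally in the plane; see also \cite[Lemma 4.1]{DL}.

\begin{lemma}[Local Strong Solution]\label{local}
Assume \eqref{data} and $\rho_0\ge\delta>0$. Then \eqref{sys}--\eqref{law} has a strong solution on some interval $[0,T_1]$. The time $T_1>0$ depends only on $\Omega,q,\alpha,\beta,\delta,\underline\theta$ and an upper bound for $\n{\rho_0}_{W^{1,q}}+\n{(u_0,\theta_0)}_{H^2}$.
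\end{lemma}

On the vacuum set the system is elliptic, so the coupling cannot be absorbed by Gr\"onwall's inequality. Uniqueness comes instead from monotonicity in the variables $(u,\Phi)$.

\begin{lemma}[Uniqueness]\label{uniq}
If $2\alpha\le\beta+1$, then two strong solutions with the same data \eqref{data} coincide.
\end{lemma}
\begin{proof}
Index the solutions by $i=1,2$, and take each material derivative along the corresponding velocity. Constants may depend on both solutions. Set
\[
\varrho=\rho_1-\rho_2,\quad\tilde u=u_1-u_2,\quad\phi=\Phi_1-\Phi_2,\quad\ell=\log(\Phi_1/\Phi_2),\quad a_i=\rho_i\theta_i^{-\beta}.
\]
By \eqref{eqs} and \eqref{Phi},
\begin{gather*}
\varrho_t+u_1\cdot\nabla\varrho=-\tilde u\cdot\nabla\rho_2,\\
\rho_1(\tilde u_t+u_1\cdot\nabla\tilde u)-\dive(S_1-S_2)+\nabla(P_1-P_2)=-\varrho v_2-\rho_1\tilde u\cdot\nabla u_2,\\
a_1(\phi_t+u_1\cdot\nabla\phi)-\Delta\phi-(W_1-W_2)=-(a_1-a_2)\dot\Phi_2-a_1\tilde u\cdot\nabla\Phi_2.
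\end{gather*}
Test these equations with $\varrho$, $m\tilde u$ and $\phi$, and add the results. The terms with gradients of $\Phi_i$ combine as in \cite{BO}:
\[
|\nabla\phi|^2-\phi\Big(\frac{|\nabla\Phi_1|^2}{\Phi_1}-\frac{|\nabla\Phi_2|^2}{\Phi_2}\Big)=\Phi_1\Phi_2|\nabla\ell|^2.
\]
With $\tilde D=D(\tilde u)$, the viscous and heating terms give $m\int\Gamma$, where
\[
\Gamma=2(\Phi_1^sD_1-\Phi_2^sD_2):\tilde D-(\Phi_1^{s-1}|D_1|^2-\Phi_2^{s-1}|D_2|^2)\phi.
\]
Differentiate along the segment $(\hat\Phi,\hat D)=(\Phi_2+\tau\phi,D_2+\tau\tilde D)$. Since $s\le1$,
\[
\Gamma=\int_0^1\hat\Phi^s\Big[(1+s)|\tilde D|^2+(1-s)\big|\tilde D-\phi\hat D/\hat\Phi\big|^2\Big]d\tau\ge C^{-1}|\tilde D|^2.
\]

Let $y=\int(\varrho^2+m\rho_1|\tilde u|^2+a_1\phi^2)$ and $\mathcal D=\n{\nabla\tilde u}_2^2+\n{\nabla\ell}_2^2$. We have $\dot a_1=-\beta a_1z_1$ and $|a_1-a_2|\le C(|\varrho|+\rho_1|\phi|)$. Therefore
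\[
y'+C^{-1}\mathcal D\le C\int k\,\big(|\varrho|+\sqrt{\rho_1}|\tilde u|+\sqrt{\rho_1}|\phi|\big)\big(|\tilde u|+|\phi|\big),
\]
where
\[
k=|\nabla\rho_2|+|v_2|+|\nabla u_2|+|z_1|+|z_2|+|\nabla\Phi_2|\in L^2(0,T;L^q).
\]
Since $|\phi|$ and $|\ell|$ are comparable, \eqref{poin} gives $\n{(\tilde u,\phi)}_{2q/(q-2)}\le C(y+\mathcal D)^{1/2}$. It follows that
\[
y'+C^{-1}\mathcal D\le C(1+\n k_q^2)y.
\]
As $y(0)=0$, both $y$ and $\mathcal D$ vanish. So $\varrho$, $\tilde u$ and $\phi$ vanish, and then $P_1=P_2$.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{T1} and \ref{T2}:}

\step1 For $\delta\in(0,1)$, consider the data $(\rho_0+\delta,u_0,\theta_0)$. They satisfy \eqref{comp} with
\[
g_i^\delta=\Big(\frac{\rho_0}{\rho_0+\delta}\Big)^{1/2}g_i,\qquad\n{g_i^\delta}_2\le\n{g_i}_2.
\]
Lemmas \ref{local} and \ref{uniq} give a maximal strong solution $(\rho^\delta,u^\delta,\theta^\delta,P^\delta)$ on $[0,T_\delta)$, with $\rho^\delta\ge\delta$. Its time derivatives are continuous in $L^2$, so the equations hold at $t=0$. Test the momentum equation there with $u_t^\delta(0)$, and use the temperature equation directly. This gives
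\[
\n{\sqrt{\rho^\delta}u_t^\delta(0)}_2\le\n{g_1}_2+\n{\sqrt{\rho_0+\delta}\,u_0\cdot\nabla u_0}_2,\qquad Y_2(0)\le\underline\theta^{-1}\n{g_2}_2^2.
\]
Hence \eqref{N} holds with $N=N(\Omega,N_0)$ independent of $\delta$.

Let $M=M(\Omega,N,1)$ be given by Proposition \ref{P}, and let $T<\infty$ satisfy
\begin{equation}\label{small}
\alpha\beta M\min\{1,T^{1/4}\}\le\tfrac12.
\end{equation}
For $t\le T$ with $t<T_\delta$, the bound $\alpha\beta\int_0^tJ\,d\tau\le1$ implies $\alpha\beta\int_0^tJ\,d\tau\le\frac12$ by \eqref{Jb}. By continuity, it holds for all such $t$. Then \eqref{main} and Lemma \ref{high} bound the norms that determine $T_1$ in Lemma \ref{local}. Thus $T_\delta>T$, and these bounds hold on $[0,T]$ uniformly in $\delta$.

\step2 By the Aubin--Lions lemma, along a sequence $\delta\to0$,
\[
\rho^\delta\to\rho\ \text{ uniformly},\qquad(u^\delta,\theta^\delta)\to(u,\theta)\ \text{ in }C([0,T];W^{1,4})\cap L^2(0,T;H^2).
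\]
The time derivatives and the pressures converge weakly in the spaces of Lemma \ref{high}. The limit solves \eqref{sys}--\eqref{law} with $\theta\ge\underline\theta$. By lower semicontinuity it satisfies \eqref{main} and the bounds of Lemma \ref{high}.

It remains to check continuity in time. We have $u,\theta\in L^2(0,T;H^3)\cap H^1(0,T;H^1)\subset C([0,T];H^2)$. Since $\nabla u\in L^1(0,T;C(\overline\Omega))$, the transport equation gives $\rho\in C([0,T];W^{1,q})$ and $\rho_t\in C([0,T];L^q)$. Lemma \ref{chain} gives $\sqrt\rho u_t\in C([0,T];L^2)$, and then the momentum equation gives $P\in C([0,T];H^1)$. So the limit is a strong solution on $[0,T]$. It is unique by Lemma \ref{uniq}.

\step3 Put $\epsilon_0=1/(2M)$. If $\alpha\beta\le\epsilon_0$, then \eqref{small} holds for every $T$. The solution is therefore global and satisfies \eqref{main} with a fixed $M$. Lemma \ref{decay} completes the proof of Theorem \ref{T1}.

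\step4 In general $\alpha\beta\le\frac12N_0(N_0+1)$, so \eqref{small} holds for all sufficiently small $T$, depending only on $\Omega$ and $N_0$. This gives the first part of Theorem \ref{T2}.

Suppose that $T^*<\infty$ and $\int_0^{T^*}J\,dt<\infty$. Proposition \ref{P} with $A=1+\alpha\beta\int_0^{T^*}J\,dt$ gives \eqref{main} uniformly for $T<T^*$. For almost every $t_0<T^*$, the triple $(\rho,u,\theta)(t_0)$ satisfies \eqref{data} and \eqref{comp} with
\[
P_0=P(t_0),\qquad g_1=-\sqrt\rho\,\dot u(t_0),\qquad g_2=-\sqrt\rho\,\dot\theta(t_0).
\]
It also satisfies \eqref{size} with a constant independent of $t_0$. So the solution can be restarted at $t_0$ for a time independent of $t_0$. Taking $t_0$ close to $T^*$ and using Lemma \ref{uniq}, we extend it beyond $T^*$, which is a contradiction. Since $J=\int\rho\theta^{-2}(\dot\theta)_+^3$, Theorem \ref{T2} follows.\hfill$\square$

\begin{thebibliography}{99}
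\small
\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.
\bibitem{BKM} M. Bul\'\i\v cek, P. Kaplick\'y, J. M\'alek, An $L^2$-maximal regularity result for the evolutionary Stokes--Fourier system, Appl. Anal. 90 (2011), 31--45.
\bibitem{BMS} M. Bul\'\i\v cek, J. M\'alek, T. N. Shilkin, On the regularity of two-dimensional unsteady flows of heat-conducting generalized Newtonian fluids, Nonlinear Anal. Real World Appl. 19 (2014), 89--104.
\bibitem{CC} S. Chapman, T. G. Cowling, The Mathematical Theory of Non-uniform Gases, 3rd ed., Cambridge University Press, 1970.
\bibitem{CK} Y. Cho, H. Kim, Existence result for heat-conducting viscous incompressible fluids with vacuum, J. Korean Math. Soc. 45 (2008), 645--681.
\bibitem{De} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous fluids, Arch. Rational Mech. Anal. 137 (1997), 135--158.
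\bibitem{DL} W. Dong, Q. Li, Global well-posedness for the 2D incompressible heat conducting Navier--Stokes equations with temperature-dependent coefficients and vacuum, arXiv:2401.06433.
\bibitem{FLW} X. Fan, B. L\"u, X. Wang, Hardy space and exponential decay of inhomogeneous Navier--Stokes system in $\mathbb R^2$, arXiv:2610.04884.
\bibitem{FM} E. Feireisl, J. M\'alek, On the Navier--Stokes equations with temperature-dependent transport coefficients, Differ. Equ. Nonlinear Mech. (2006), Art. ID 90616.
\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{GL} Z. Guo, Q. Li, Global existence and large time behaviors of the solutions to the full incompressible Navier--Stokes equations with temperature-dependent coefficients, J. Differential Equations 274 (2021), 876--923.
\bibitem{GS} P. Gyrya, L. Saloff-Coste, Neumann and Dirichlet Heat Kernels in Inner Uniform Domains, Ast\'erisque 336 (2011).
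\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{HW} X. Huang, Y. Wang, Global strong solution with vacuum to the two dimensional density-dependent Navier--Stokes system, SIAM J. Math. Anal. 46 (2014), 1771--1788.
\bibitem{LS} Q. Lei, X. Song, Global existence and large-time behavior of strong solutions to the two-dimensional full compressible Navier--Stokes equations with degenerate heat conductivity and large initial data, arXiv:2611.33110.
\bibitem{LLS} Y. Li, P. Lu, Z. Shang, Global strong solutions to the 1D full compressible Navier--Stokes equations with temperature-dependent coefficients and vacuum, arXiv:2610.04894.
\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models, Oxford University Press, 1996.
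\bibitem{LSZ} B. L\"u, X. Shi, X. Zhong, Global existence and large time asymptotic behavior of strong solutions to the Cauchy problem of 2D density-dependent Navier--Stokes equations with vacuum, Nonlinearity 31 (2018), 2617--2632.
\bibitem{PW} Y. Peng, H. Wang, On regularity and stability results of global weak solutions to two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum, arXiv:2611.12759.
\bibitem{WZ} H. Wang, R. Zhang, Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data, arXiv:2609.24435.
\bibitem{Zh} X. Zhong, Global well-posedness to the 2D Cauchy problem of nonhomogeneous heat conducting Navier--Stokes and magnetohydrodynamic equations with vacuum at infinity, arXiv:2109.01775.
\end{thebibliography}

\end{document}
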